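\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newenvironment{proof}{\par\noindent{\sc Proof.}}{\hfill$\square$\par\medskip}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition }}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\bf Remark }}{\par\medskip}

\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\Isom{{\rm Isom}}
\def\GL{{\rm GL}}
\def\La{\Lambda}
\def\om{\omega}
\def\cS{\mathcal{S}}
\def\cC{\mathcal{C}}
\def\cCC{\mathcal{CC}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}

\begin{document}

\title{Regular Lattice Polytopes and Vertex Figures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a lattice $\La$ in a real vector space of dimension $n$.
A {\it lattice polytope} is a convex polytope $P$ with all its vertices in $\La$.
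The affine bijections preserving both $P$ and $\La$ form a finite group $\Isom(P)$.
We call $P$ {\it regular} when this group can send any complete flag of $P$ to any other.
Karpenkov \cite{Kar} classified these polytopes by going through Schl\"afli's list of
euclidean regular polytopes, with separate computations for each shape.
Montagard and Ressayre \cite{MR} gave a second proof, which relies instead on the
classification of root systems, on two dualities and on a discussion type by type.
We give a short proof which needs neither classification.
The answer, up to lattice isomorphisms and dilations, is stated in Theorem~\ref{th:main}.
In dimension $n\geq2$ there is one simplex for each divisor of $n+1$, and in dimension
$n\geq 3$ there are three cubes and three cocubes (cross-polytopes).
The segment, two squares, two hexagons and two 24-cells complete the list.

The proof has two steps.
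Choose an invariant metric in which the edges of $P$ have length $1$.
The neighbours of a vertex span a regular lattice polytope $Q$ of dimension $n-1$,
which determines the shape of $P$.
The radius of $Q$ is less than $1$, and the squared length of its edges is an {\it integer}.
By induction, these two conditions leave exactly the five shapes above, and no other
candidate has to be ruled out.
Next, in standard coordinates all five shapes are stable under the exchange of two coordinates.
This one reflection and its conjugates give the possible lattices.
No invariant has to be computed to tell the resulting polytopes apart.

The ingredients have earlier sources.
The reflections along edges, and their use to enclose $\La$ between two explicit lattices,
come from \cite{MR}; finding the shape before the lattice is the plan of \cite{Kar}.
Induction on vertex figures, with the ratio of radius to edge, is the classical route to
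Schl\"afli's list (see \cite[Chapter~VII]{Cox} and \cite[12.6]{Ber}).
The lattices stable under a Weyl group are also well known (see \cite{Max}).
The simplification consists in running the induction inside the class of lattice polytopes,
and in normalizing all the lattices by the same reflection.
No result of these works is assumed.

As an illustration, the six regular polygons can be drawn in $\ZZ^2$ with the following vertices:
$$
\begin{array}{lll}
\mbox{triangles:} & (1,0),\,(0,1),\,(-1,-1); & (2,-1),\,(-1,2),\,(-1,-1);\\
\mbox{squares:}   & \pm(1,0),\,\pm(0,1); & \pm(1,1),\,\pm(1,-1);\\
\mbox{hexagons:}  & \pm(1,0),\,\pm(0,1),\,\pm(1,1);\quad & \pm(2,1),\,\pm(1,2),\,\pm(1,-1).
\end{array}
$$

\noindent
{\bf Convention}
A lattice polytope is always viewed in its affine span, with the lattice points lying there,
and flags are always complete.
We use two basic facts on convex polytopes (see \cite[Lectures 2 and 3]{Zie}).
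The graph of vertices and edges is connected.
The cone of $P$ at a vertex $v$ is generated by the edges at $v$, and its faces correspond to
the faces of $P$ containing $v$.

\section{Equivalent polytopes}

We write $(P,\La)$ when the lattice has to be specified.

\begin{definition}
Two lattice polytopes $(P,\La)$ and $(P',\La')$ are {\it equivalent} if there is an affine
bijection $f$ with $f(P)=P'$ whose linear part maps $\La$ onto $t\La'$ for some $t>0$.
\end{definition}

The number $t$ is rational, since a difference of two vertices of $P'$ lies in both $\La'$ and
$t\La'$. So this is the relation of \cite{MR}, generated by the affine isomorphisms of lattices
and the integer dilations.
An affine symmetry of $P$ sends vertices to vertices, so it preserves $\La$ if and only if
its linear part does. Hence regularity depends only on the equivalence class.

\begin{definition}
A lattice polytope is {\it centered} if its vertices have sum $0$, and {\it primitive} if the
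coordinates of its vertices in a basis of $\La$ have greatest common divisor $1$.
\end{definition}

\begin{prop}\label{prop:cent}
Each class contains a centered primitive polytope, unique up to a linear isomorphism of lattices.
\end{prop}

\begin{proof}
If $P$ has vertices $v_1,\dots,v_N$, then $NP-\sum v_i$ is centered, and it becomes primitive
after division by a suitable integer.
An equivalence $f$ between centered primitive polytopes is linear, and $f/t$ is an isomorphism
$\La\to\La'$ sending $P$ to $P'/t$. Thus $P'$ and $P'/t$ are both primitive, and $t=1$.
\end{proof}

With a vertex at the origin in place of the barycenter, the same argument gives the
``elementary'' representatives used in \cite{Kar}.

\section{Reflections}

\begin{prop}\label{prop:free}
An affine symmetry of a polytope is determined by the image of one flag.
Hence a group of affine symmetries which is transitive on the flags contains every affine symmetry.
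\end{prop}

\begin{proof}
Let $F_0\subset\dots\subset F_n$ be a flag and $c_i$ the barycenter of the vertices of $F_i$.
The point $c_i$ lies in the relative interior of $F_i$, hence outside the affine span of
$F_{i-1}$. So $(c_0,\dots,c_n)$ is an affine frame, and a symmetry sends it to the frame of the
image flag.
\end{proof}

From here on, every regular lattice polytope $P$ carries a euclidean metric invariant under
$\Isom(P)$; one is obtained by averaging.
All the edges then have the same length. The vertices lie on a sphere around their barycenter,
whose radius we call the {\it radius} of $P$.

\begin{prop}\label{prop:refl}
If $[v,w]$ is an edge of a regular lattice polytope $P$, the orthogonal reflection exchanging
$v$ and $w$ belongs to $\Isom(P)$.
\end{prop}

\begin{proof}
Take a flag beginning with $v$ and $[v,w]$, and the element of $\Isom(P)$ which replaces $v$ by
$w$ and keeps the other faces of the flag.
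It is a nontrivial isometry fixing pointwise the hyperplane through $c_1,\dots,c_n$.
\end{proof}

Suppose that $\alpha$ is a primitive vector of a lattice $\La$, that is
$\La\cap\RR\alpha=\ZZ\alpha$, and that the orthogonal reflection $s_\alpha$ along $\alpha$
preserves $\La$. For $x\in\La$ we have $x-s_\alpha(x)\in\ZZ\alpha$, which reads
\begin{equation}\label{eq:int}
\frac{2\langle x,\alpha\rangle}{\langle\alpha,\alpha\rangle}\in\ZZ .
\end{equation}

\section{Vertex figure}

\begin{definition}
The {\it neighbours} of a vertex $v$ of $P$ are the vertices joined to $v$ by an edge.
Their convex hull is the {\it vertex figure} of $P$ at $v$.
\end{definition}

\begin{prop}\label{prop:vf}
Let $P$ be a regular lattice polytope of dimension $n\geq2$, with the metric scaled so that the
edges have length $1$. Let $Q$ be its vertex figure at $v$.
\begin{enumerate}
\item $Q$ is a regular lattice polytope of dimension $n-1$, and the induced metric is invariant.
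\item The radius of $Q$ is less than $1$, and the squared length of its edges is an integer.
\item The isometry class of $Q$ determines that of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
The neighbours of $v$ lie both on the sphere circumscribed to $P$ and on the unit sphere around
$v$. Subtracting the two equations gives a hyperplane $H$ which contains the neighbours but not $v$.
So $Q$ is the section by $H$ of the cone of $P$ at $v$, and the flags of $Q$ correspond to the
flags of $P$ beginning with $v$.
The stabilizer of $v$ in $\Isom(P)$ is transitive on these flags and preserves $H\cap\La$.
Thus $Q$ is regular. By Proposition~\ref{prop:free} this stabilizer induces all of $\Isom(Q)$,
which proves the first assertion.

The orthogonal projection $c$ of $v$ on $H$ is at distance $\sqrt{1-|v-c|^2}<1$ from every
vertex of $Q$. Now let $v+a$ and $v+b$ be two neighbours.
Some element of $\Isom(P)$ fixes $v$ and sends the first to the second, so $a=\ell\alpha$ and
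$b=\ell\beta$ with $\alpha,\beta$ primitive and the same integer $\ell$.
By Proposition~\ref{prop:refl}, $s_\alpha$ preserves $\La$.
By (\ref{eq:int}), $2\langle b,a\rangle=2\langle\beta,\alpha\rangle/\langle\alpha,\alpha\rangle$
is an integer, and so is $|a-b|^2=2-2\langle b,a\rangle$. This proves the second assertion.

Let $P',v',Q'$ be as in the statement, with $Q'$ isometric to $Q$.
The isometry, together with $v\mapsto v'$, preserves all distances between $v$ and the vertices
of $Q$, so it extends to the ambient spaces.
We may therefore assume that $v=v'$ and $Q=Q'$ (the lattices may differ).
Let $W$ be the group generated by the reflections exchanging $v$ with its neighbours.
By Proposition~\ref{prop:refl}, it preserves $P$ and $P'$.
In either polytope, the orbit $Wv$ contains the neighbours of $v$, hence the neighbours of each
of its points. By connectedness, $Wv$ is the set of vertices of both $P$ and $P'$.
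\end{proof}

\section{Classification}

We denote by $e_i$ the standard basis vectors and use the standard scalar product.
In the space $V_n=\{x\in\RR^{n+1}\ |\ \sum x_i=0\}$, set
$$
\om=e_1-\tfrac1{n+1}(1,\dots,1),\qquad
L_d=(V_n\cap\ZZ^{n+1})+\ZZ\, d\om\quad\mbox{for $d$ dividing $n+1$}.
$$
The group $L_1/L_{n+1}$ is cyclic of order $n+1$, generated by $\om$. So the $L_d$ are all the
lattices between $L_{n+1}=V_n\cap\ZZ^{n+1}$ and $L_1$, and $L_d$ has index $d$ in $L_1$.
In $\RR^n$, set $u=(\frac12,\dots,\frac12)$ and
$$
M_1=\{x\in\ZZ^n\ |\ \textstyle\sum x_i\mbox{ even}\},\qquad M_2=\ZZ^n,\qquad
M_3=\ZZ^n\cup(u+\ZZ^n).
$$
Each of these three lattices has index $2$ in the next.
Below, a pair $(X,L)$ stands for the class of $(mX,L)$, where $m$ is any positive integer
such that $mX$ has its vertices in $L$.
All segments are equivalent, so we may leave dimension one aside.

\begin{theo}\label{th:main}
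The pairs $(X,L)$ of the following list are regular, and every regular lattice polytope of
dimension $n\geq2$ is equivalent to exactly one of them.
\begin{center}
\rm
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}
\hline
Model $X$ & Vertices & Lattices $L$\\
\hline
simplex, $n\geq2$ & the permutations of $\om$ in $V_n$ & $L_d$ for $d$ dividing $n+1$\\
hexagon, $n=2$ & the $e_i-e_j$ in $V_2$, $i\neq j$ & $L_1$, $L_3$\\
cube, $n\geq2$ & $(\pm1,\dots,\pm1)$ & $M_1$, $M_2$, and $M_3$ if $n\geq3$\\
cocube, $n\geq3$ & $\pm e_i$ & $M_1$, $M_2$, $M_3$\\
24-cell, $n=4$ & $\pm e_i$ and $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ & $M_1$, $M_3$\\
\hline
\end{tabular}
\end{center}
\end{theo}

We first check that these pairs are regular. We then find the possible shapes, and finally
the possible lattices.

\subsection{The models}\label{sec:models}

A flag of the simplex is an ordering of its vertices, so the group $\Sigma_{n+1}$ of permutations
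of the coordinates is transitive on the flags. It preserves each $L_d$, since it acts trivially on
$L_1/L_{n+1}$.
The group $\pm\Sigma_3$ has order $12$ and acts freely, hence transitively, on the $12$ flags of
the hexagon; it preserves $L_1$ and $L_3$.
A flag of the cube or of the cocube is an ordering of the coordinates together with a sign for
each. So the signed permutations, which preserve each $M_j$, are transitive on the flags.

The vertices of the 24-cell $X$ are the unit vectors of $M_3$.
The reflection
$$
s_u(x)=x-(x_1+x_2+x_3+x_4)\,u
$$
preserves $M_3$, hence $X$, and it preserves $M_1$ because $2u\in M_1$.
Since $s_u(e_1)=e_1-u$, the group generated by $s_u$ and the signed permutations is transitive on
the vertices.
Every vertex satisfies
\begin{equation}\label{eq:cone}
|x_i|\leq 1-x_4\qquad(i=1,2,3).
\end{equation}
These inequalities define the cone with apex $e_4$ over the cube with vertices
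$(\pm\frac12,\pm\frac12,\pm\frac12,\frac12)$.
As these eight points are vertices of $X$, this is the cone of $X$ at $e_4$, and the cube is the
vertex figure. The signed permutations of $x_1,x_2,x_3$ fix $e_4$ and are transitive on the flags
of the cube. So our group is transitive on the flags of $X$.

In each case the group just described is the whole of $\Isom$, by Proposition~\ref{prop:free}.
In particular the standard metric is invariant.

\subsection{The shapes}

\begin{prop}\label{prop:shape}
Every regular lattice polytope $P$ of dimension $n\geq2$ is similar to one of the models.
\end{prop}

\begin{proof}
Scale the edges of $P$ to length $1$, and let $Q$ be a vertex figure, of dimension $m=n-1$.
By Proposition~\ref{prop:vf}(1) and induction on $n$, $Q$ is a segment or is similar to a model.
For $Q$, we count the segment as a simplex and the square as a cocube.
Let $k$ be the squared edge length of $Q$ and $k\rho$ its squared radius, so that $\rho$ depends
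only on the shape of $Q$.
By Proposition~\ref{prop:vf}(2), $k$ is a positive integer and
$$
k\rho<1 .
$$
Here are all the solutions.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|l|l|}
\hline
$Q$ & $\rho$ & Solutions & Vertex figure of the\\
\hline
simplex, $m\geq1$ & $m/(2m+2)$ & $k=1$ & simplex\\
 & & $k=2$ & cube\\
 & & $k=3$, $m=1$ & hexagon\\
cocube, $m\geq2$ & $1/2$ & $k=1$ & cocube\\
cube, $m\geq3$ & $m/4$ & $k=1$, $m=3$ & 24-cell\\
hexagon or 24-cell & $1$ & none & \\
\hline
\end{tabular}
\end{center}
In each case, $Q$ is isometric to the vertex figure of the $n$-dimensional model in the last
column, scaled to have edges of length $1$.
By Proposition~\ref{prop:vf}(3), $P$ is isometric to that scaled model.
\end{proof}

\subsection{The lattices}

Let $(P,\La)$ be regular. By Propositions~\ref{prop:cent} and~\ref{prop:shape}, we may assume
that $P$ is a positive multiple of a model $X$.
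By Proposition~\ref{prop:free}, $\La$ is stable under all the linear symmetries of $X$.
One of them is the exchange of the first two coordinates, which is $s_\alpha$ for
$$
\alpha=e_1-e_2 .
$$
The vectors $x-s_\alpha(x)$, for $x\in\La$, show that $\La\cap\RR\alpha\neq0$.
Rescaling $P$ and $\La$ together, we may assume that $\alpha$ is a primitive vector of $\La$.
The same then holds for its images under the symmetries of $X$, and (\ref{eq:int}) applies to
all of them.

\medskip\noindent
{\it Simplex and hexagon.}
These images are the $e_i-e_j$, which generate $L_{n+1}$.
For $x\in\La$, (\ref{eq:int}) gives $x_i-x_j\in\ZZ$.
Then $q=(n+1)x_2=\sum_i(x_2-x_i)$ is an integer, and $x+q\om$ has integer coordinates, so
$x\in L_1$. Hence $L_{n+1}\subset\La\subset L_1$, and $\La$ is one of the $L_d$.

\medskip\noindent
{\it Cube, cocube and 24-cell.}
The images include the $\pm e_i\pm e_j$ $(i\neq j)$, which generate $M_1$.
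For $x\in\La$, (\ref{eq:int}) gives $x_i\pm x_j\in\ZZ$, so $M_1\subset\La\subset M_3$.
If $\La\subset M_2$, then $\La$ is $M_1$ or $M_2$.
Otherwise $\La$ contains some $x\in u+\ZZ^n$.
Changing the sign of $x_1$ and subtracting, we find the odd multiple $2x_1e_1$ of $e_1$ in $\La$.
So $\La$ strictly contains $M_2$, and $\La=M_3$.
For $n=2$, the lattice $M_3$ is excluded because it contains $\alpha/2$.
For the 24-cell, $M_2$ is excluded because $s_u(e_1)\notin M_2$.

\medskip
Thus $(P,\La)$ is equivalent to a pair of the list. It remains to see that this pair is unique.
Distinct models of the same dimension have different numbers of vertices.
For a single model, an equivalence from $(mX,L)$ to $(mX,L')$ is an affine symmetry of $mX$.
By Proposition~\ref{prop:free} its linear part preserves $L$, so $L=tL'$ with $t>0$.
But $\alpha$ is primitive in every lattice of the list: the form $x_1-x_3$ (the form $x_1$ for
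the squares) is integral on the lattice and equals $1$ at $\alpha$.
Hence $t=1$ and $L=L'$. Theorem~\ref{th:main} is proved.\hfill$\square$

\section{Invariants of the regular lattice polytopes}

The classification is stated in \cite{MR} together with a table of invariants.
They played no part above, and we now read them off from the models.
Table~\ref{tab} describes the centered primitive polytope $P$ of each class, under the name it has
in \cite[Table~1]{MR}.
It gives the type of the root system $\Phi$ formed by the primitive vectors parallel to the edges,
the group, the lattice, a vertex $s_0$, the numbers of lattice points in $P$ and on an edge, and
the class of the facets (for $n\geq3$).
It also gives the classes of the two duals: $P^\vee$ is the convex hull of the barycenters of the
facets, with the lattice $\La$, and $P^*$ is the polar polytope, with the dual lattice $\La^*$.

\medskip\noindent
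{\it Groups and edges.}
The groups were found in Section~\ref{sec:models}.
The edge vectors of $P$ form one orbit. It is the orbit of $d\alpha$ for $\cS^n_d$, of $2ce_1$ for
a cube with $s_0=(c,\dots,c)$, of $c\alpha$ for a cocube with $s_0=ce_1$, and of $s_0$ itself for
the hexagons and the 24-cells.
This gives $\Phi$ and the number of points on an edge.
(For the 24-cells, the map $\varphi$ below carries $\Phi$ to a multiple of the usual $D_4$.)

\medskip\noindent
{\it Lattice points.}
Each $x\in L_1$ is the orthogonal projection of a unique $a\in\NN^{n+1}$ with $\min a_i=0$.
Put $s=\sum a_i$. Then $x\in L_d$ if and only if $d$ divides $s$, and $x$ lies in
$\cS_d^n=\{x\in V_n\ |\ x_i\geq-\frac d{n+1}\mbox{ for all }i\}$ if and only if $s\leq d$.
So we count the $a$ with $s=0$ or $s=d$.
A vector of $\NN^{n+1}$ of sum $d$ has a zero coordinate unless it is $(1,\dots,1)$.
The number of points is therefore
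$$
N_d=\binom{n+d}{n}+1\quad\mbox{if }d\leq n,\qquad N_{n+1}=\binom{2n+1}{n}.
$$
This is the simplified formula asked for in \cite[Section~5.3]{MR}.
For $\cC_3^n$, the sum of $(-1)^{x_1+\dots+x_n}$ over the integer points of the cube is $1$, so
the points of even sum outnumber the others by one.
The points of $\cCC^n_1$ are $0$, the $\pm2e_i$ and the $\pm e_i\pm e_j$.
The other cubes and cocubes are immediate.
For the hexagons and the 24-cells, the lattice points of the circumscribed ball are $0$, the
vertices, and in addition the six permutations of $\pm\om$ for $\cH_2^2$ and the $24$ vectors
$\pm e_i\pm e_j$ for $\cD_2^4$. All of them lie in $P$.

\medskip\noindent
{\it Facets.}
We intersect $\La$ with the direction of a facet.
For the simplices, $L_d\cap\{x_{n+1}=0\}$ is the lattice $L_n$ of $V_{n-1}$.
For the cubes, the sections of $M_1,M_2,M_3$ by $x_n=0$ are $M_1,M_2,M_2$.
For the cocubes, $M_j\cap V_{n-1}=L_n$, except that $M_3\cap V_{n-1}=L_{n/2}$ for $n$ even.
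The facet $x_3+x_4=1$ of the model 24-cell is a translate of the cocube with vertices $\pm f_i$,
where $f_1=\frac12(e_1+e_2)$, $f_2=\frac12(e_1-e_2)$ and $f_3=\frac12(e_3-e_4)$.
The vector $\sum y_if_i$ lies in $M_3$ exactly when $y\in\ZZ^3$ has even sum, and in $M_1$
exactly when $y\in2\ZZ^3$.

\medskip\noindent
{\it Duals.}
The barycenter of a facet is the projection of $0$ on it.
So, if $X^\circ$ is the polar of the model, the two duals are $(X^\circ,\La)$ and $(X^\circ,\La^*)$.
We have $M_j^*=M_{4-j}$ and $L_1^*=L_{n+1}$, whence $L_d^*=L_{(n+1)/d}$ by comparing indices.
Polarity exchanges the cube and the cocube, and sends the simplex to a multiple of itself.
By (\ref{eq:cone}) and symmetry, the polar of the 24-cell has vertices $\pm e_i\pm e_j$.
For the hexagon and the 24-cell, consider respectively the similarities
$$
\varphi(x)=(x_2-x_3,\,x_3-x_1,\,x_1-x_2),\qquad
\varphi(x)=(x_1+x_2,\,x_1-x_2,\,x_3+x_4,\,x_3-x_4).
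$$
Each sends $X$ to a multiple of $X^\circ$. The first sends $L_1,L_3$ to $L_3,3L_1$, and the second
sends $M_3,M_1$ to $M_1,2M_3$.
So in both cases $\vee$ exchanges the two classes and $*$ fixes them.

\begin{remark}
Our list of classes is that of \cite{Kar} and \cite{MR}, but a few invariants differ from those
printed in the 2006 version of \cite{MR}.
The cardinalities $\frac{5^n-1}2$, $4n^2+1$ and $81$ given there should be $\frac{5^n+1}2$,
$2n^2+1$ and $49$.
Also, the $*$-duals of $\cC_2^n$ and $\cC_3^n$ should be interchanged, as should those of
$\cCC_1^n$ and $\cCC_3^n$.
\end{remark}

\begin{thebibliography}{Max}

\bibitem[Ber]{Ber}
M.~Berger, {\it Geometry II}, Universitext, Springer, 1987.

\bibitem[Cox]{Cox}
H.~S.~M.~Coxeter, {\it Regular Polytopes}, third edition, Dover, 1973.

\bibitem[Kar]{Kar}
O.~Karpenkov, {\it Classification of lattice-regular lattice convex polytopes},
arXiv:math/0602193, 2006.

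\bibitem[Max]{Max}
G.~Maxwell, {\it The crystallography of Coxeter groups}, J.~Algebra {\bf 35} (1975), 159--177.

\bibitem[MR]{MR}
P.-L.~Montagard and N.~Ressayre, {\it Regular lattice polytopes and root systems},
arXiv:math/0609809, 2006.

\bibitem[Zie]{Zie}
G.~M.~Ziegler, {\it Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

\end{thebibliography}

\begin{table}[p]
\centering
\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
Class & $\La$ & $s_0$ & Points & On an edge & Facet & $P^\vee$ & $P^*$\\
\hline\hline
\multicolumn{8}{|l|}{Simplices, $n\geq2$:\quad $\Phi=A_n$,\quad $\Isom=\Sigma_{n+1}$}\\
\hline
$\cS_d^n$, $d\,|\,n+1$ & $L_d$ & $d\om$ & $N_d$ & $d+1$ & $\cS_n^{n-1}$ & $\cS_d^n$ & $\cS^n_{(n+1)/d}$\\
\hline\hline
\multicolumn{8}{|l|}{Cubes, $n\geq2$:\quad $\Phi=A_1^n$,\quad $\Isom=(\ZZ/2\ZZ)^n\rtimes\Sigma_n$}\\
\hline
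$\cC_1^n$ & $M_2$ & $2u$ & $3^n$ & $3$ & $\cC_1^{n-1}$ & $\cCC_2^n$ & $\cCC_2^n$\\
$\cC_2^n$ & $M_3$ & $u$ & $2^n+1$ & $2$ & $\cC_1^{n-1}$ & $\cCC_3^n$ & $\cCC_1^n$\\
$\cC_3^n$, $n$ even & $M_1$ & $2u$ & $(3^n+1)/2$ & $2$ & $\cC_3^{n-1}$ & $\cCC_1^n$ & $\cCC_3^n$\\
$\cC_3^n$, $n$ odd & $M_1$ & $4u$ & $(5^n+1)/2$ & $3$ & $\cC_3^{n-1}$ & $\cCC_1^n$ & $\cCC_3^n$\\
\hline\hline
\multicolumn{8}{|l|}{Cocubes, $n\geq3$:\quad $\Phi=D_n$,\quad $\Isom=(\ZZ/2\ZZ)^n\rtimes\Sigma_n$}\\
\hline
$\cCC_1^n$ & $M_1$ & $2e_1$ & $2n^2+1$ & $3$ & $\cS_n^{n-1}$ & $\cC_3^n$ & $\cC_2^n$\\
$\cCC_2^n$ & $M_2$ & $e_1$ & $2n+1$ & $2$ & $\cS_n^{n-1}$ & $\cC_1^n$ & $\cC_1^n$\\
$\cCC_3^n$, $n$ even & $M_3$ & $e_1$ & $2n+1$ & $2$ & $\cS_{n/2}^{n-1}$ & $\cC_2^n$ & $\cC_3^n$\\
$\cCC_3^n$, $n$ odd & $M_3$ & $e_1$ & $2n+1$ & $2$ & $\cS_n^{n-1}$ & $\cC_2^n$ & $\cC_3^n$\\
\hline\hline
\multicolumn{8}{|l|}{Hexagons:\quad $\Phi=A_2$,\quad $\Isom={\rm Aut}(\Phi)$, of order $12$}\\
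\hline
$\cH_1^2$ & $L_3$ & $e_1-e_3$ & $7$ & $2$ & & $\cH_2^2$ & $\cH_1^2$\\
$\cH_2^2$ & $L_1$ & $e_1-e_3$ & $13$ & $2$ & & $\cH_1^2$ & $\cH_2^2$\\
\hline\hline
\multicolumn{8}{|l|}{24-cells:\quad $\Phi=D_4$,\quad $\Isom={\rm Aut}(\Phi)$, of order $24\cdot48$}\\
\hline
$\cD_1^4$ & $M_3$ & $e_1$ & $25$ & $2$ & $\cCC_1^3$ & $\cD_2^4$ & $\cD_1^4$\\
$\cD_2^4$ & $M_1$ & $2e_1$ & $49$ & $2$ & $\cCC_2^3$ & $\cD_1^4$ & $\cD_2^4$\\
\hline
\end{tabular}
\caption{The centered primitive representatives and their invariants.
For $n=2$ the cocubes are squares, and one reads
$\cC_2^2=\cC_3^2=\cCC_2^2$ and $\cC_1^2=\cCC_1^2=\cCC_3^2$.}
\label{tab}
\end{table}

\end{document}
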